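\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
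\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\begin{document}
\title[Products of conjugacy classes over finite fields]
{Products of conjugacy classes over finite fields,\\ by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof that the structure coefficients of the center of $\C\GL(n,\F_q)$ are polynomials in $q^n$, a theorem stated by M\'eliot and proved in another way by Kannan and Ryba. One elementary lemma, applied first to rows and then to columns, writes each coefficient as a non-negative integer combination of Gaussian binomials. The original statement also bounds the size of the classes in a product. That bound is false, and we replace it by the optimal one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $q$ is a fixed prime power and $G_n=\GL(n,\F_q)$. Vectors are columns, and products are ordinary products of matrices. We embed $G_n$ in $G_{n+1}$ by $x\mapsto\diag(x,1)$, and we regard the elements of $G_\infty=\bigcup_{n\geq 0}G_n$ as infinite matrices. Thus $x\in G_\infty$ lies in $G_n$ exactly when all the rows and columns of $x-I$ of index larger than $n$ vanish. The number of $s$-dimensional subspaces of $(\F_q)^d$ is
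\begin{equation}\label{gauss}
\qbin{d}{s}=\prod_{t=0}^{s-1}\frac{q^d-q^t}{q^s-q^t}.
\end{equation}
This holds for all $d,s\geq 0$, both sides being zero when $s>d$.

\subsection{Generic products and earlier approaches}
The sums over conjugacy classes form a basis of the center of $\C G_n$, and one would like to multiply them for all $n$ at once.

\begin{problem}
Fix two elements of $G_\infty$, and multiply their class sums in $\C G_n$. Which classes occur, and how do their coefficients vary with $n$?
\end{problem}

For symmetric groups, Farahat and Higman \cite{FH59} showed that the coefficients are polynomials in $n$, and Ivanov and Kerov \cite{IK99} reproved this with their algebra of partial permutations. There is a familiar way to see the result. Fix a permutation $g$ of $\{1,\ldots,m\}$, and sort its factorizations $g=xy$ of prescribed types according to the set of points of $\{m+1,\ldots,n\}$ that $x$ moves. Sets of equal cardinality contribute equally, so the number of factorizations has the form $\sum_s N_s\binom{n-m}{s}$.

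For $G_n$, polynomiality in $q^n$ is the main theorem of M\'eliot \cite[Theorem 3.7]{Mel14}. His approach goes through an algebra of partial isomorphisms, whose product is an average over extensions and whose associativity requires long computations. Wan and Wang \cite{WW19} filtered the center by the rank of $x-I$, and proved that the coefficients of top degree do not depend on $n$. Kannan and Ryba \cite{KR21} record, with a reference to \cite[Remark 3.6]{WW19}, that M\'eliot's proof has been questioned. They give their own proof, with a bound on the degree, and they also treat the other classical groups. Theirs is the simplest proof that we know of. For $G_n$, it constructs an algebra of bounding triples with an action of $G_\infty$, then specialization morphisms onto the centers, and it uses the formula for the orders of centralizers.

We shall instead adapt the direct argument recalled above. A matrix has no canonical support that could replace the set of moved points. But none is needed if one sorts twice, once by rows and once by columns, and this yields
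$$\sum_{s}N_s\qbin{n-m}{s}$$
with non-negative integers $N_s$. No auxiliary algebra is built and no centralizer is computed. Besides the rational canonical form, which labels the classes, we use only the transitivity of $G_d$ on the subspaces of a given dimension.

\subsection{Conjugacy classes and proper polypartitions}
A \emph{polypartition} $\bmu$ assigns a partition $\mu(P)$ to each monic irreducible polynomial $P\neq X$ of $\F_q[X]$, with finite \emph{size} $|\bmu|=\sum_P(\deg P)\,|\mu(P)|$. The conjugacy classes of $G_n$ correspond to the polypartitions of size $n$: a matrix has type $\bmu$ when its elementary divisors are the powers $P^{\mu(P)_i}$; see \cite[Chapter IV, \S2]{Mac95}.

As in \cite{Tout15}, we call $\bmu$ \emph{proper} if $\mu(X-1)$ has no part equal to $1$. Passing from $G_n$ to $G_{n+1}$ adds one such part to the type, and changes nothing else. So the conjugacy classes of $G_\infty$ are labelled by the proper polypartitions, the class $K_\bmu$ consisting of the matrices whose type becomes $\bmu$ once these parts are deleted. Moreover,
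\begin{equation}\label{classes}
K_\bmu\cap G_n \text{ is a conjugacy class of $G_n$ if $n\geq|\bmu|$, and is empty otherwise.}
\end{equation}
We write $C_{\bmu\uparrow^n}\in\C G_n$ for the sum of the elements of $K_\bmu\cap G_n$; it is zero if $n<|\bmu|$. Following \cite{WW19}, we also use a second notion of size,
$$\|\bmu\|=\rank(x-I)=|\bmu|-\ell(\mu(X-1))\qquad(x\in K_\bmu),$$
where $\ell$ is the number of parts. In \cite{WW19,KR21}, this is the size of the modified type.

\subsection{The statement to be proved and outline of the paper}
Let $\bla$ and $\bmu$ be proper, of sizes $k$ and $l$. Theorem 3.7 of \cite{Mel14} asserts that there are polynomials $p_{\bla\bmu}^\bnu$ with rational coefficients such that
$$C_{\bla\uparrow^n}\,C_{\bmu\uparrow^n}=\sum_{\bnu}p_{\bla\bmu}^{\bnu}(q^n)\,C_{\bnu\uparrow^n}\qquad\text{for all }n\geq k+l,$$
the sum being over the proper $\bnu$ with $|\bnu|\leq k+l$.

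\emph{The clause $|\bnu|\leq k+l$ is false}, for every $q$; see \S\ref{counter}. We prove all the rest of the statement, and for every $n\geq 0$. We also prove two correct forms of the clause. The first is $\|\bnu\|\leq\|\bla\|+\|\bmu\|\leq k+l$, as in \cite{WW19,KR21}. The second is $|\bnu|\leq k+l+\min(k,l)$, which is attained for all $k$ and $l$ when $q\geq 3$.
\begin{itemize}
\item Section \ref{secsort} counts the elements of $G_n$ in a set of matrices that is invariant under changes of basis beyond the first $m$ coordinates.
\item Section \ref{secpoly} applies this count to factorizations. This gives Theorem \ref{main}, to which we add a bound on the degrees.
\item Section \ref{secexamples} computes two coefficients and gives the counterexample.
\end{itemize}
The proof of the theorem consists of Section \ref{secsort} and \S\ref{submain}.

\begin{remark}
Sorting matrices by their column space is the classical way to count matrices of given rank, and Gaussian binomials already play the role of $\binom{n}{s}$ in \cite{KR21}, through the ring of Harman and Hopkins \cite{HH17}. Our contribution is the observation that two successive sortings are enough for the whole theorem.
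\end{remark}

\section{Invariant sets of matrices and their enumeration}\label{secsort}
\subsection{Sorting by rows}
\begin{definition}
A set $S\subset G_\infty$ is \emph{$m$-invariant} if it is stable under conjugation by all the matrices $\diag(I_m,h)$ with $h\in G_\infty$. For $i\geq 0$, let $\Row_{m,i}(S)$ be the set of those $x\in S$ such that, in $x-I$, the rows $m+1,\ldots,m+i$ are linearly independent and all later rows vanish. Define $\Col_{m,i}(S)$ in the same way with columns.
\end{definition}

\begin{lemma}\label{sort}
If $S$ is $m$-invariant, then $\Row_{m,i}(S)$ is $(m+i)$-invariant, and for every $n\geq m$,
$$\card(S\cap G_n)=\sum_{i=0}^{n-m}\qbin{n-m}{i}\card\big(\Row_{m,i}(S)\cap G_n\big).$$
The same holds with $\Col$ in place of $\Row$.
\end{lemma}

\begin{proof}
Take $x\in\Row_{m,i}(S)$ and $w=\diag(I_{m+i},h)$, so that $wxw^{-1}\in S$. The rows of $x-I$ after the first $m+i$ vanish, hence $wxw^{-1}-I=(x-I)\,w^{-1}$. Right multiplication by an invertible matrix preserves the linear relations between rows, so $wxw^{-1}\in\Row_{m,i}(S)$.

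For $x\in G_n$, let $B(x)$ be the matrix formed by the last $n-m$ rows of $x-I_n$, and let $U(x)\subset(\F_q)^{n-m}$ be its column space. If $w=\diag(I_m,h)$ with $h\in G_{n-m}$, then
$$B(wxw^{-1})=h\,B(x)\,w^{-1},\qquad\text{so}\qquad U(wxw^{-1})=h\,U(x).$$
Since $G_{n-m}$ is transitive on the subspaces of dimension $i$, each of them is equal to $U(x)$ for the same number of elements $x\in S\cap G_n$. For the subspace spanned by the first $i$ basis vectors, these elements are exactly those of $\Row_{m,i}(S)\cap G_n$. This gives the formula. Finally, transposition preserves $G_n$, sends $m$-invariant sets to $m$-invariant sets, and exchanges rows and columns.
\end{proof}

\subsection{Sorting twice}
For an $m$-invariant set $S$, put
$$S_{i,j}=\Col_{m+i,j}\big(\Row_{m,i}(S)\big).$$
If $x\in S_{i,j}$, then all the rows and columns of $x-I$ after the first $m+i+j$ vanish. Hence
\begin{equation}\label{finite}
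S_{i,j}\subset G_{m+i+j},
\end{equation}
and this finite set has been defined without reference to $n$. Also, $x-I$ has $i$ independent rows and $j$ independent columns, so
\begin{equation}\label{ranks}
i,j\leq\rank(x-I)\qquad\text{for every }x\in S_{i,j}.
\end{equation}

\begin{proposition}\label{count}
If $S$ is $m$-invariant, then for every $n\geq m$,
$$\card(S\cap G_n)=\sum_{s\geq 0}N_s\qbin{n-m}{s},\qquad\text{where }N_s=\sum_{i+j=s}\qbin{s}{i}\card S_{i,j}.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{sort} to the rows of $S$, and then to the columns of each $(m+i)$-invariant set $\Row_{m,i}(S)$:
$$\card(S\cap G_n)=\sum_{i+j\leq n-m}\qbin{n-m}{i}\qbin{n-m-i}{j}\card(S_{i,j}\cap G_n).$$
In this range $S_{i,j}\subset G_n$, by \eqref{finite}. The product of the two binomials counts the pairs of nested subspaces of dimensions $i$ and $s=i+j$ in $(\F_q)^{n-m}$, so it equals $\qbin{n-m}{s}\qbin{s}{i}$. The terms with $s>n-m$ in the statement are zero.
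\end{proof}

\section{Polynomiality of the structure coefficients}\label{secpoly}
\subsection{The analogue of the theorem of Farahat and Higman}\label{submain}
Fix proper polypartitions $\bla$ and $\bmu$ of sizes $k$ and $l$. Let $\Lambda(\bla,\bmu)$ be the set of proper $\bnu$ such that $K_\bnu\subset K_\bla K_\bmu$; it does not depend on $n$.

\begin{theorem}\label{main}
There are polynomials $p_{\bla\bmu}^\bnu\in\Q[T]$ such that, for every $n\geq 0$,
$$C_{\bla\uparrow^n}\,C_{\bmu\uparrow^n}=\sum_{\bnu\in\Lambda(\bla,\bmu)}p_{\bla\bmu}^{\bnu}(q^n)\,C_{\bnu\uparrow^n}.$$
The set $\Lambda(\bla,\bmu)$ is finite, and each of its elements satisfies
\begin{align*}
\|\bnu\|&\leq\|\bla\|+\|\bmu\|\leq k+l,\\
|\bnu|&\leq\min\big(k+2\|\bmu\|,\ l+2\|\bla\|\big)\leq k+l+\min(k,l).
\end{align*}
\end{theorem}

\begin{proof}
Let $\bnu$ be proper of size $m$. Choose $g\in K_\bnu\cap G_m$, and put
$$S=\{x\in K_\bla\ :\ x^{-1}g\in K_\bmu\}.$$
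This set is empty unless $\bnu\in\Lambda(\bla,\bmu)$. It is $m$-invariant, because $\diag(I_m,h)$ commutes with $g$. For $n<m$ we have $C_{\bnu\uparrow^n}=0$. For $n\geq m$, the coefficient of $C_{\bnu\uparrow^n}$ in the product is the coefficient of $g$, that is, $\card(S\cap G_n)$. By Proposition \ref{count} and \eqref{ranks}, it equals
\begin{equation}\label{expansion}
\sum_{s=0}^{2\|\bla\|}N_s\qbin{n-m}{s}.
\end{equation}
By \eqref{gauss}, this is the value at $T=q^n$ of the polynomial
$$p_{\bla\bmu}^\bnu(T)=\sum_{s=0}^{2\|\bla\|}N_s\prod_{t=0}^{s-1}\frac{q^{-m}\,T-q^t}{q^s-q^t}.$$

Now let $\bnu\in\Lambda(\bla,\bmu)$, and take $x\in K_\bla$ and $y\in K_\bmu$ with $xy\in K_\bnu$. The identity $xy-I=(x-I)y+(y-I)$ gives the bound on $\|\bnu\|$. After a simultaneous conjugation we may assume that $y\in G_l$. Then
$$S'=\{x'\in K_\bla\ :\ x'y\in K_\bnu\}$$
is non-empty and $l$-invariant, so by Proposition \ref{count} some $S'_{i,j}$ contains an element $x'$. By \eqref{finite} and \eqref{ranks}, $x'y$ lies in $G_{l+2\|\bla\|}$, and \eqref{classes} gives $|\bnu|\leq l+2\|\bla\|$. Since $yx$ is conjugate to $xy$, the roles of $\bla$ and $\bmu$ can be exchanged. Finally, there are finitely many polypartitions of bounded size.
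\end{proof}

\begin{remark}
Kannan and Ryba prove that the coefficients are given by quantum integer-valued polynomials in the sense of \cite{HH17}. This also follows from \eqref{expansion}, since the $N_s$ are integers and each $\qbin{n-m}{s}$ is given by such a polynomial \cite[Lemma 2.3]{KR21}.
\end{remark}

\subsection{The degree of the polynomials}
A standard computation with block matrices shortens the sum \eqref{expansion}. We keep the notation of the previous proof.

\begin{proposition}\label{degree}
Put $\delta=\|\bla\|+\|\bmu\|-\|\bnu\|$. Then $S_{i,j}$ is empty for $i+j>\delta$. Hence $N_s=0$ for $s>\delta$, and $\deg p_{\bla\bmu}^\bnu\leq\delta$.
\end{proposition}

\begin{proof}
Let $x\in S_{i,j}$ and $n=m+i+j$. Consider the $n\times n$ matrices $A=x-I_n$ and $Z=g-I_n$. The difference $Z-A=x\,(x^{-1}g-I_n)$ has rank $\|\bmu\|$. Block row and column operations turn
$$M=\begin{pmatrix}A&A\\A&Z\end{pmatrix}\qquad\text{into}\qquad\begin{pmatrix}A&0\\0&Z-A\end{pmatrix},$$
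so $\rank M=\|\bla\|+\|\bmu\|$. On the other hand, $Z$ vanishes outside its upper left $m\times m$ block $Z_0$, which has rank $\|\bnu\|$. Therefore
$$M=\begin{pmatrix}A&*&A''\\ *&Z_0&0\\A'&0&0\end{pmatrix},$$
where $A'$ consists of the last $n-m$ rows of $A$, and $A''$ of its last $n-m$ columns. Reversing the order of the block columns makes this matrix block triangular, so
$$\rank M\geq\rank A'+\rank Z_0+\rank A''\geq i+\|\bnu\|+j.\qedhere$$
\end{proof}

For $\delta=0$, this is the stability theorem of Wan and Wang \cite[Theorem 1.1]{WW19}. In general, the coefficients for $n=m,\ldots,m+\delta$ determine $N_0,\ldots,N_\delta$ through a unitriangular system, and hence determine the coefficient for every $n$.

\section{Explicit computations with classes of size 1}\label{secexamples}
Let $a,b\in\F_q\setminus\{0,1\}$, and take $\bla=\{X-a:(1)\}$ and $\bmu=\{X-b:(1)\}$. The class $K_\bla$ consists of the matrices $x$ with $\rank(x-I)=1$ and $\det x=a$, and similarly for $K_\bmu$.

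\subsection{Two coefficients that depend on \texorpdfstring{$n$}{n}}
In both examples, the bound of Proposition \ref{degree} is attained.

\begin{example}
Suppose $ab=1$ and $\bnu=\emptyset$, so that $m=0$, $\delta=2$ and $S=K_\bla$. The only non-empty sets $S_{i,j}$ are $S_{1,0}=\{(a)\}$ and $S_{1,1}$, which consists of the $q-1$ matrices $\left(\begin{smallmatrix}a&t\\0&1\end{smallmatrix}\right)$ with $t\neq 0$. The coefficient is
$$\qbin{n}{1}+(q+1)(q-1)\qbin{n}{2}=q^{n-1}\,\frac{q^n-1}{q-1},$$
which is indeed the cardinality of $K_\bla\cap G_n$.
\end{example}

\begin{example}
Suppose $ab\neq 1$ and $\bnu=\{X-ab:(1)\}$, so that $m=\delta=1$ and $g=(ab)$. Then $S_{0,0}=\{(a)\}$, and $S_{0,1}$ consists of the matrices $\left(\begin{smallmatrix}a&t\\0&1\end{smallmatrix}\right)$ with $t\neq 0$. If $x\in S_{1,0}$, the rank one matrices $x-I$ and $g-x$ have opposite non-zero second rows. They therefore have the same row space, which is also that of their sum $g-I$. It follows that $S_{1,0}$ consists of the matrices $\left(\begin{smallmatrix}a&0\\t&1\end{smallmatrix}\right)$ with $t\neq 0$. The coefficient is
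$$1+2(q-1)\qbin{n-1}{1}=2q^{n-1}-1.$$
This corrects the value $q^{n-1}$ displayed at the end of \cite[Section 4]{Mel14}.
\end{example}

\subsection{The size of the classes in a product}\label{counter}
We now show that the bound $|\bnu|\leq k+l$ fails. We claim no priority for this observation; products of two reflections are also studied in \cite[Section 4]{WW19}. Take
$$x=\begin{pmatrix}1&0&0\\0&a&0\\0&0&1\end{pmatrix},\qquad
y=\begin{pmatrix}1&b-1&b-1\\0&b&b-1\\0&0&1\end{pmatrix},\qquad
xy=\begin{pmatrix}1&b-1&b-1\\0&ab&a(b-1)\\0&0&1\end{pmatrix}.$$
Then $x\in K_\bla$ and $y\in K_\bmu$. The upper right $2\times 2$ minor of $xy-I$ is $(1-a)(b-1)\neq 0$, so $xy$ has a single Jordan block for the eigenvalue $1$. Its type is
$$\bnu=\{X-1:(2),\ X-ab:(1)\}\quad\text{if }ab\neq 1,\qquad\bnu=\{X-1:(3)\}\quad\text{if }ab=1.$$
In both cases $\bnu$ is proper of size $3$, while $k+l=2$, and $C_{\bnu\uparrow^n}$ has a positive coefficient in $C_{\bla\uparrow^n}C_{\bmu\uparrow^n}$ for every $n\geq 3$.

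More generally, let $k\leq l$. The block-diagonal matrices $x^{\oplus k}\oplus I_{l-k}$ and $y^{\oplus k}\oplus bI_{l-k}$ lie in the classes labelled by $\{X-a:(1^k)\}$ and $\{X-b:(1^l)\}$. Their product has a proper type of size $3k+(l-k)=k+l+\min(k,l)$. So for $q\geq 3$, the last bound of Theorem \ref{main} is attained for all $k$ and $l$.

For $q=2$, choose $a,b\in\F_4\setminus\F_2$, and regard $x$ and $y$ as $\F_2$-linear maps of $(\F_4)^3\simeq(\F_2)^6$. Both lie in the class labelled by $\{X^2+X+1:(1)\}$, which has size $2$. Each Jordan block of $xy$ for the eigenvalue $1$ becomes two blocks of the same size, so the type of $xy$ is proper of size $6>2+2$.

\end{document}
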